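\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}
\def\F{{\cal F}}

\begin{document}
\title{Intersecting pairs in Minkowski arrangements of discs, and a proof of the
$9n$ conjecture for sphere-of-influence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the 1985 conjecture of Avis and Horton that the sphere-of-influence
graph of $n$ points in the plane has at most $9n$ edges. The best previous bound
was $14.5n$. More generally, consider $n \geq 3$ closed discs of arbitrary radii
in a strictly convex normed plane, none of which contains the center of another
in its interior. We show that at most $9n-18$ pairs of these discs intersect.
The constant $9$ is best possible in every such plane.
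\end{abstract}

\section{Introduction}

A \emph{disc} in a normed plane is a set of the form
$\{y : \|y-x\| \leq r\}$, where $x$ is its center and $r>0$ is its radius.
The plane is \emph{strictly convex} if its unit circle contains no line segment,
as is the case for the Euclidean norm. Given a finite set of at least two points,
draw around each point the disc whose radius is the distance to its nearest
neighbor. The \emph{closed sphere-of-influence graph} joins two points when their
discs intersect. The \emph{open} sphere-of-influence graph joins them when the
interiors of their discs intersect.

These graphs were introduced in 1980 by Toussaint \cite{T80} as a tool in pattern
recognition, and he asked whether the number of edges is at most linear in the
number $n$ of points. In 1985 Avis and Horton \cite{AH85} proved the bound $29n$
in the Euclidean plane. In the closed graph of the hexagonal lattice every point
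has $18$ neighbors, and they conjectured that the correct bound is $9n$.
It was noticed later that a theorem of Reifenberg \cite{R48} and of Bateman and
Erd\H{o}s \cite{BE51} implies the bound $18n$. This was improved to $17.5n$ by
Michael and Quint \cite{MQ94}, to $15n$ by Soss \cite{S98}, and to $14.5n$ by
Ismailescu, Kim, and Park \cite{IKP20}, whose paper also tells the history of the
problem. Linear bounds are known in higher dimensions and for other norms as well,
with a constant smaller than $5^d$ in dimension $d$
(see \cite{FL94, GPS94, MQ94, NPS18}).

The degree of a single vertex is not bounded. If we take many equally spaced
points on a circle together with its center, then the center is adjacent to all
of them. The proofs of the bounds above therefore charge each edge to the smaller
of its two discs, or share it between discs of comparable radii, and then estimate
by a packing argument the charge that one disc can receive.

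In this paper we prove the conjecture by counting all the edges at once.
Roughly speaking, two intersecting discs have a common point that is covered by at
most two other discs. Such a point gives rise to an arc in a higher order weighted
Voronoi diagram, and these arcs can be counted exactly.

\bigskip

A family of discs is a \emph{Minkowski arrangement} if no disc contains the
center of another in its interior (see \cite{FT65}). The discs that define a
sphere-of-influence graph clearly have this property, and it is the only property
that we will use.

\begin{theorem}\label{theorem:main}
Let $\F$ be a Minkowski arrangement of $n \geq 3$ discs in a strictly convex
normed plane. Then at most $9n-18$ pairs of discs in $\F$ intersect.
\end{theorem}

Touching discs count here as intersecting, so Theorem \ref{theorem:main} proves
the conjecture of Avis and Horton for both closed and open graphs. We will see in
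Section \ref{sec:sig} that there is no strictly convex plane in which $9$ can be
replaced by a smaller constant. Strict convexity cannot be omitted: in the
$\ell_\infty$ norm, the unit discs centered at the $n$ points of a square piece of
$\mathbb{Z}^2$ form a Minkowski arrangement with $12n-O(\sqrt{n})$ intersecting
pairs.

We remark that the counting tool that we use, Lemma \ref{lemma:count}, is a
version of known identities for higher order Voronoi diagrams. These go back to
Lee \cite{L82} and were extended to abstract diagrams by Bohler et al.\
\cite{BCK15}. We include a proof, which follows the sampling method of Clarkson
and Shor \cite{CS89}. A closely related count for unweighted points is the bound
of Abellanas et al.\ \cite{ABG09} on the size of higher order Delaunay graphs.
What is new here is the reduction of the problem to such a count, including the
treatment of the degenerate configurations that occur in the hexagonal lattice.

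\section{Sphere-of-influence graphs}\label{sec:sig}

Here we draw the consequences of Theorem \ref{theorem:main}. For the lower
bound we borrow the elementary Observation \ref{observation:hexagon} from the
beginning of Section \ref{sec:proof}.

\begin{theorem}\label{theorem:sig}
Let $n \geq 3$.
\begin{description}
\item{i)} In every strictly convex normed plane, the maximum number of edges of a
closed sphere-of-influence graph on $n$ points is at most $9n-18$ and at least
$9n-O(\sqrt{n})$.
\item{ii)} In every normed plane, an open sphere-of-influence graph on $n$ points
has at most $9n-18$ edges.
\end{description}
\end{theorem}

\noindent {\bf Proof.}
The upper bound in (i) is a special case of Theorem \ref{theorem:main}. For the
lower bound consider the lattice generated by the vertices of the hexagon $H$ in
Observation \ref{observation:hexagon}. A nonzero lattice vector has the form
$iw+jw'$, where $w,w'$ are consecutive vertices of $H$ and $i,j \geq 0$ are
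integers. The unit vector in its direction lies in the triangle with vertices
$w,w',w+w'$, and hence $\|iw+jw'\| \geq \max(i,j) \geq 1$. On the other hand, the
$18$ nonzero lattice vectors in $2H$ have norm at most $2$. Choose $n$ lattice
points by filling a lattice parallelogram row by row, with
$\lceil \sqrt{n} \rceil$ points in a row. Every nearest neighbor distance is $1$,
and all but $O(\sqrt{n})$ of the points have degree at least $18$.

For (ii), add $\epsilon$ times the Euclidean norm to the given norm. The new norm
is strictly convex. The edges of the open graph are defined by finitely many
strict inequalities, whose two sides depend continuously on $\epsilon$. For small
$\epsilon>0$ they are therefore edges of the closed graph in the new norm, and (i)
applies.
\bbox

\bigskip

We do not know whether $9$ is also the best constant for open graphs in the
Euclidean plane.

\section{Proof of Theorem \ref{theorem:main}.}\label{sec:proof}

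Write $\F=\{D_1,\ldots,D_n\}$, where $D_i$ has center $x_i$ and radius $r_i$.
Our assumption is that for $i \neq j$
\begin{equation}\label{eq:minkowski}
\|x_i-x_j\| \geq \max(r_i,r_j) > |r_i-r_j|.
\end{equation}
Put $f_i(y)=\|x_i-y\|-r_i$, so that $D_i=\{f_i \leq 0\}$. If $D_a$ and $D_c$
intersect, then we define the \emph{witness} of the pair $\{a,c\}$ to be the point
$p$ of the segment $x_ax_c$ at which $f_a=f_c$. By (\ref{eq:minkowski}) this point
exists and differs from $x_a$ and $x_c$. We have
$$
f_a(p)=f_c(p)=\frac{\|x_a-x_c\|-r_a-r_c}{2} \leq 0,
$$
so $p \in D_a \cap D_c$. Our first goal is to understand which other discs may
contain $p$. We start with a standard fact about inscribed hexagons.

\begin{observation}\label{observation:hexagon}
For every unit vector $u$ there is a vector $v$ such that
$u,\ v,\ v-u,\ -u,\ -v,\ u-v$ are the consecutive vertices of a hexagon $H$
inscribed in the unit circle. The closed arc of the unit circle between
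consecutive vertices $w,w'$ lies in the triangle with vertices $w,w',w+w'$. Two
points of this arc are at distance smaller than $1$, unless they are its two
endpoints.
\end{observation}

\noindent {\bf Proof.}
By continuity there is a unit vector $v$ with $\|v-u\|=1$, and this gives $H$.
The triangle $T$ with vertices $w,w',w+w'$ is bounded by the side $ww'$ of $H$ and
the extensions of the two neighboring sides. By convexity it contains the arc.

Notice that $T-T=H$. By strict convexity all points of $H$ other than its vertices
have norm smaller than $1$. A vertex of $H$ is a difference of two points of $T$
only if both are vertices of $T$. Finally, $w+w'$ is not a unit vector, because
otherwise $w-w'$, $w$, and $w+w'$ would be three collinear points of the unit
circle.
\bbox

\bigskip

When a point $p \neq x_i$ is understood from the context we write
$u_i=(x_i-p)/\|x_i-p\|$. The inequality in the next claim is a case of the
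``bow and arrow'' inequality used by F\"uredi and Loeb \cite{FL94}. We will need
the case of equality too.

\begin{claim}\label{claim:directions}
Suppose that $i \neq j$ and that $p \in D_i \cap D_j$ differs from $x_i$ and
$x_j$. Then $\|u_i-u_j\| \geq 1$. If equality holds, then $f_i(p)=f_j(p)=0$.
\end{claim}

\noindent {\bf Proof.}
Let $d_i=\|x_i-p\|$ and $d_j=\|x_j-p\|$, and assume that $d_i \geq d_j$. We have
$$
d_i \leq r_i \leq \|x_i-x_j\| = \|d_j(u_i-u_j)+(d_i-d_j)u_i\|
\leq d_j\|u_i-u_j\|+d_i-d_j.
$$
Hence $\|u_i-u_j\| \geq 1$. If $\|u_i-u_j\|=1$, then equality holds throughout and
in particular $d_i=r_i$. Moreover, $d_i=d_j$, for otherwise strict convexity would
force the unit vectors $u_i-u_j$ and $u_i$ to coincide. We may therefore exchange
the roles of $i$ and $j$ and get $d_j=r_j$.
\bbox

\bigskip

Let $p$ be the witness of $\{a,c\}$. We call $D_k$ a \emph{side disc} of this pair
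if $k \notin \{a,c\}$, $p \in D_k$, and $x_k \neq p$.

\begin{lemma}\label{lemma:sides}
No side disc has its center on the line $x_ax_c$. On each side of this line there
are at most two centers of side discs. If there are two on one side, then $p$ lies
on the boundary of both of these discs.
\end{lemma}

\noindent {\bf Proof.}
Apply Observation \ref{observation:hexagon} with $u=u_a=-u_c$. If $D_k$ is a side
disc, then by Claim \ref{claim:directions} the vector $u_k$ is at distance at least
$1$ from both $u$ and $-u$. It therefore lies on the closed arc from $v$ to $v-u$,
or on the opposite arc. These two arcs lie strictly on different sides of the line
spanned by $u$. If two side discs have their vectors on the same arc, then these
vectors, being at distance at least $1$, are the endpoints of the arc. Thus there
is no third one. The endpoints are at distance exactly $1$, and the last assertion
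follows from the case of equality in Claim \ref{claim:directions}.
\bbox

\bigskip

We say that an intersecting pair is \emph{exceptional} if its witness is the
center $x_b$ of a disc in $\F$ and it has two side discs on each side. In this case
we call $x_b$ a \emph{hub}. All other intersecting pairs are \emph{ordinary}.
In the hexagonal lattice the exceptional pairs are the pairs at distance $2$, and
they make up one third of all intersecting pairs.

A hub $x_b$ lies in exactly six discs other than $D_b$. By (\ref{eq:minkowski}) it
is on the boundary of all six, and by Claim \ref{claim:directions} their vectors
$u_i$ are distinct. An exceptional pair with witness $x_b$ consists of two of these
discs with opposite vectors. Hence every hub is the witness of at most three
exceptional pairs, and it is enough to prove that
\begin{equation}\label{eq:goal}
\#\{\mbox{ordinary pairs}\}+3\,\#\{\mbox{hubs}\} \leq 9n-18.
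\end{equation}

\bigskip

\noindent {\Large \bf Counting arcs on bisectors}

\medskip

A \emph{system} is a list $h_1,\ldots,h_m$ of continuous functions on the plane,
together with a finite (possibly empty) arrangement of lines on each of whose
faces all the functions are affine. For a set $S$ of indices and $i \in S$, the
\emph{cell} of $i$ with respect to $S$ is the open set
$$
\{y : h_i(y)<h_j(y) \mbox{ for all } j \in S \setminus \{i\}\}.
$$
We call the system \emph{admissible} if all the cells, for all $S$, are nonempty
and star-shaped.

We call the system \emph{generic} if the following holds for every vertex, open
edge, or open face $\sigma$ of the arrangement. Whenever
$h_{i_0}=\cdots=h_{i_s}$ at a point of $\sigma$, for distinct indices
$i_0,\ldots,i_s$, the affine map $(h_{i_1}-h_{i_0},\ldots,h_{i_s}-h_{i_0})$ has
rank $s$ on $\sigma$. The image of a map of smaller rank has measure zero in
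$\mathbb{R}^s$. Consequently, for any system, $h_1+\epsilon_1,\ldots,h_m+\epsilon_m$
is generic for almost every choice of constants $\epsilon_1,\ldots,\epsilon_m$.

In a generic system the \emph{bisector} $L_{ij}=\{h_i=h_j\}$ avoids the vertices of
the arrangement and crosses its edges transversally. It is thus a finite disjoint
union of simple polygonal curves without endpoints. No four functions are equal at
a point. A point at which three functions $h_i,h_j,h_l$ are equal, taken together
with the triple $\{i,j,l\}$, will be called a \emph{node}. There are finitely many
nodes, and $h_l-h_i$ changes sign as we pass through such a node along $L_{ij}$.

The \emph{depth} of a point $y$ on $L_{ij}$ is the number of indices $l$ with
$h_l(y)<h_i(y)$. A node has the same depth on each of its three bisectors. The
depth along a bisector changes only at its nodes, and near a node of depth $k$ it
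equals $k$ on one side and $k+1$ on the other. In particular the depth is
eventually constant along every unbounded \emph{end} of a bisector, and we call
this constant the depth of the end.

A \emph{$k$-arc} is a connected component of the set of points of depth at most $k$
on a bisector. Arcs that belong to different pairs $\{i,j\}$ are counted separately.

\begin{lemma}\label{lemma:count}
Consider a generic admissible system of $m$ functions and let $0 \leq k<m$. Let
$M_k$ be the total number of ends of bisectors that have depth at most $k$. Then
the number of $k$-arcs is
$$
\frac{3}{2}(k+1)(2m-k-2)-M_k.
$$
\end{lemma}

\noindent {\bf Proof.}
For a nonempty set $S$ of indices consider its Voronoi diagram, that is, the set of
points where $\min_{i \in S}h_i$ is attained at least twice. Suppose that it has
$\nu(S)$ vertices, $e(S)$ edges, and $\mu(S)$ unbounded ends. Here the vertices are
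the points where the minimum is attained three times, and each has degree $3$. Thus
$2e(S)=3\nu(S)+\mu(S)$.

Add a vertex at infinity. We get a graph on the sphere whose faces are the $|S|$
cells. The cells are simply connected and therefore the graph is connected. (For
$|S|=2$ this shows that no bisector contains a closed curve.) Euler's formula gives
$\nu(S)+1-e(S)+|S|=2$, and so
\begin{equation}\label{eq:euler}
\nu(S)+\mu(S)=2|S|-2.
\end{equation}
For the empty set we put $\nu(\emptyset)=\mu(\emptyset)=0$.

Let $\nu_j$ and $\mu_j$ be the numbers of nodes and of ends of depth $j$ in the
whole system. Choose $S$ at random by omitting every index independently with
probability $q \in (0,1)$. A node of depth $j$ is a vertex of the diagram of $S$
exactly when its three indices are kept and the $j$ indices of the smaller
functions are omitted. The same applies to ends, with two indices in place of
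three. Taking expectations in (\ref{eq:euler}), and correcting for $S=\emptyset$,
we get
$$
(1-q)^3\sum_j \nu_jq^j+(1-q)^2\sum_j \mu_jq^j=2m(1-q)-2+2q^m.
$$
Divide by $(1-q)^3$ and compare the coefficients of $q^k$. Because $k<m$, this gives
$$
\nu_k+M_k=2m(k+1)-2\binom{k+2}{2}=(k+1)(2m-k-2).
$$

Every $k$-arc has two extremities, each of which is a node of depth $k$ or an end
of depth at most $k$. Every such node is an extremity of exactly three $k$-arcs,
and every such end of exactly one. The number of $k$-arcs is therefore
$(3\nu_k+M_k)/2$, and the lemma follows.
\bbox

\bigskip

We will use Lemma \ref{lemma:count} twice, once for the whole family and once near
a hub. The second application is the following.

\begin{lemma}\label{lemma:six}
A generic system of six affine functions whose gradients are the six vertices of a
convex hexagon has at least three bounded $1$-arcs.
\end{lemma}

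\noindent {\bf Proof.}
Because each gradient is an extreme point of the hexagon, each function is smaller
than all the others far enough in a suitable direction. The cells are thus nonempty
and convex, and the system is admissible.

The bisector $L_{ij}$ is a line perpendicular to the segment joining the gradients
of $h_i$ and $h_j$. The depths of its two ends are the numbers of gradients on the
two sides of the line through this segment. They are $0$ and $4$ for each of the
six sides of the hexagon, $1$ and $3$ for each of the six short diagonals, and $2$
and $2$ for each of the three long diagonals. Hence $M_1=12$. By Lemma
\ref{lemma:count} the number of $1$-arcs is $27-12=15$, and at most $M_1=12$ of
them are unbounded.
\bbox

\bigskip

\noindent {\Large \bf Reducing to a polygonal norm}

\medskip

We now replace the functions $f_i$ by piecewise affine functions that have the same
values at all centers and witnesses.

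Let $U$ be a finite set of unit vectors, with $U=-U$, that spans the plane and
contains $(x_i-p)/\|x_i-p\|$ whenever $p \neq x_i$ is a center or a witness. For
$u \in U$ choose a linear functional $g_u$ with $g_u(u)=1$ and $g_u(y) \leq \|y\|$
for all $y$. Make the choice so that $g_{-u}=-g_u$. By strict convexity,
\begin{equation}\label{eq:support}
g_u(w)<1 \qquad \mbox{for every unit vector } w \neq u.
\end{equation}
In particular the functionals $g_u$ are not all proportional, and
$$
N(y)=\max_{u \in U}g_u(y)
$$
is a norm. It agrees with the original norm on the multiples of the vectors in $U$.
Define
$$
F_i(y)=N(x_i-y)-r_i.
$$
Then $F_i=f_i$ at every center and every witness. By (\ref{eq:support}), $N=g_u$ in
a neighborhood of any positive multiple of $u \in U$. Hence, if $p \neq x_i$ is a
witness, then for all small enough vectors $z$
\begin{equation}\label{eq:local}
F_i(p+z)=f_i(p)-g_{u_i}(z).
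\end{equation}

\begin{claim}\label{claim:admissible}
If the constants $\epsilon_1,\ldots,\epsilon_n$ are small enough in absolute value,
then the system $h_i=F_i+\epsilon_i$ is admissible.
\end{claim}

\noindent {\bf Proof.}
By (\ref{eq:minkowski}) we have $F_i(x_i)<F_j(x_i)$ for $j \neq i$. Hence, for small
constants, $x_i$ belongs to every cell of $i$. If $h_i(y)<h_j(y)$ and $y'$ lies on
the segment $x_iy$, then
$$
h_i(y')=h_i(y)-N(y-y')<h_j(y)-N(y-y') \leq h_j(y').
$$
Every cell of $i$ is therefore star-shaped with respect to $x_i$.
\bbox

\begin{lemma}\label{lemma:ordinary}
For every ordinary pair $\{a,c\}$ there is a point $y_{ac}$, not a center of a disc
in $\F$, with the following properties. The function $F_a-F_c$ vanishes at $y_{ac}$
and is affine and nonconstant near it. Moreover, $F_k(y_{ac})>F_a(y_{ac})$ for all
but at most two indices $k \notin \{a,c\}$.
\end{lemma}

\noindent {\bf Proof.}
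Let $p$ be the witness of the pair and let $u=u_a=-u_c$. Name the two sides of the
line $x_ax_c$ left and right, so that there are at least as many side discs on the
left as on the right. Let $z$ be a vector pointing to the right side with
$g_u(z)=0$. We take $y=y_{ac}=p+tz$ for a small $t>0$, so that $y$ is not a center.

By (\ref{eq:local}), near $p$ the function $F_a-F_c$ is affine with linear part
$-2g_u$, and
$$
F_a(y)=F_c(y)=f_a(p) \leq 0.
$$
It is enough to show that $F_k(y)>0$ for all but at most two indices
$k \notin \{a,c\}$. By continuity this inequality holds whenever $p \notin D_k$.

Suppose that $D_k$ is a side disc on the left. Then $u_k=\alpha u-\beta z$ with
$\beta>0$, and by (\ref{eq:support}) we have $|\alpha|=|g_u(u_k)|<1$. From
$$
1=g_{u_k}(u_k)=\alpha g_{u_k}(u)-\beta g_{u_k}(z)
$$
and $|g_{u_k}(u)| \leq 1$ it follows that $g_{u_k}(z)<0$. By (\ref{eq:local}),
\begin{equation}\label{eq:left}
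F_k(y)>f_k(p) \qquad \mbox{for every side disc $D_k$ on the left.}
\end{equation}
There are now two cases.

\medskip

\noindent {\bf Case 1.} $p$ is not a center.
If there is at most one side disc on the left, then there are at most two side discs
altogether and we are done. Otherwise, by Lemma \ref{lemma:sides}, there are exactly
two on the left and both satisfy $f_k(p)=0$. By (\ref{eq:left}) both satisfy
$F_k(y)>0$. Only the side discs on the right remain, and there are at most two of
them.

\medskip

\noindent {\bf Case 2.} $p=x_b$ for some $b$.
By (\ref{eq:minkowski}), every side disc has $f_k(p)=0$, and so by (\ref{eq:left})
those on the left have $F_k(y)>0$. As the pair is ordinary, there is at most one
side disc on the right. Only this disc and $D_b$ remain.
\bbox

\bigskip

\noindent {\Large \bf Completing the proof}

\medskip

Fix the points $y_{ac}$ given by Lemma \ref{lemma:ordinary}. Let $x_b$ be a hub and
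let $I_b$ be the set of indices of the six discs whose boundaries pass through it.
At $x_b$ the function $F_b$ is negative, the functions $F_i$ with $i \in I_b$
vanish, and all other functions are positive. Using (\ref{eq:local}) with $p=x_b$,
choose a small closed disc $W_b$ around $x_b$ on which
\begin{equation}\label{eq:affine}
F_i(y)=\ell_i(y):=-g_{u_i}(y-x_b) \qquad (i \in I_b)
\end{equation}
and
\begin{equation}\label{eq:order}
F_b<F_i<F_k \qquad (i \in I_b,\ k \notin I_b \cup \{b\}).
\end{equation}
We take the discs $W_b$ pairwise disjoint and containing none of the points $y_{ac}$.

By (\ref{eq:support}), among the six functionals in (\ref{eq:affine}) the functional
$g_{u_i}$ is the only one with the largest value at $u_i$. Each of them is therefore
an extreme point of their convex hull, which means that the gradients of the
functions $\ell_i$ are the six vertices of a convex hexagon.

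Now let $h_i=F_i+\epsilon_i$. We choose the constants $\epsilon_i$ so that this
system is generic and so that, for each hub $x_b$, the affine system
$\{\ell_i+\epsilon_i : i \in I_b\}$ on the whole plane is generic too. Such
constants can be taken arbitrarily small, and we take them small enough for Claim
\ref{claim:admissible} and for the finitely many requirements below. By Lemma
\ref{lemma:count} with $m=n$ and $k=2$, the system $h_1,\ldots,h_n$ has at most
$9n-18$ different $2$-arcs. We will find one of them for every ordinary pair and
three for every hub.

\medskip

Let $\{a,c\}$ be an ordinary pair. Because $F_a-F_c$ is affine and nonconstant near
its zero $y_{ac}$, the bisector $L_{ac}$ of $h_a$ and $h_c$ contains a point that
tends to $y_{ac}$ as the constants tend to $0$. The strict inequalities in Lemma
\ref{lemma:ordinary} persist, so for small constants this point has depth at most
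$2$. It also lies outside all the discs $W_b$. Hence $L_{ac}$ carries a $2$-arc that
is not contained in any $W_b$. Different ordinary pairs give arcs on different
bisectors.

\medskip

Let $x_b$ be a hub. By Lemma \ref{lemma:six}, the affine system
$\{\ell_i+\epsilon_i : i \in I_b\}$ has at least three bounded $1$-arcs. Each is a
line segment joining two nodes. All six functions $\ell_i$ vanish at $x_b$ and no
three of their gradients are collinear, so all the nodes tend to $x_b$ as the
constants tend to $0$. For small constants the three segments therefore lie in the
interior of $W_b$.

On the compact set $W_b$ the inequalities (\ref{eq:order}) remain true for the
perturbed functions. Thus, inside $W_b$ and for $i,j \in I_b$, the bisector $L_{ij}$
coincides with the corresponding bisector of the affine system, and its depth is
larger by exactly $1$, on account of $h_b$. It follows that the three segments are
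entire $2$-arcs of the system $h_1,\ldots,h_n$. They need not lie on the bisectors
of the exceptional pairs. However, they are contained in $W_b$, and so they differ
from the arcs found for the ordinary pairs and from those found for the other hubs.

\medskip

This proves (\ref{eq:goal}), and with it Theorem \ref{theorem:main}.
\bbox

\end{document}
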